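\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\up}[1]{{}^{\ast}\!#1}
\title{Elementary subgroups of hyperbolic groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $\forall\exists$-elementary subgroup of a non-elementary hyperbolic group $G$, possibly with torsion. We prove that, after finitely many HNN extensions over finite groups, $G$ becomes a tower of orbifolds over $H$. We determine exactly which floors of such a tower are $\forall\exists$-elementary, and deduce a characterization of the $\forall\exists$-elementary subgroups of all hyperbolic groups without elements of order two. Involutions cause a new phenomenon: we construct a hyperbolic group that is not elementarily equivalent to one of its $\forall\exists$-elementary subgroups.
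\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a subgroup of a group $G$, and let $\mathcal F$ be a set of first-order formulas in the language of groups. The subgroup $H$ is called \emph{$\mathcal F$-elementary} if $H$ and $G$ agree on the truth of each formula of $\mathcal F$ at each tuple of elements of $H$, and \emph{elementary} if they agree on all formulas. We write $H\preceq_1G$ when $\mathcal F$ is the set of existential formulas, and $H\preceq_2G$ when it is the set of $\forall\exists$-formulas.

The torsion-free situation is well understood. By the work of Sela \cite{Sel06}, Kharlampovich and Myasnikov \cite{KM06} and Perin \cite{Per11}, the elementary subgroups of a non-abelian free group of finite rank are its non-abelian free factors. Those of a torsion-free hyperbolic group are described by towers of surfaces \cite{Sel09,Per11,GLS}, and Perez \cite{Perez} extended Perin's theorem to toral relatively hyperbolic groups. In the presence of torsion, Andr\'e treated virtually free groups, using the following notion. Here \emph{non-elementary} means not virtually cyclic, and $E_H(K)$ is the largest finite subgroup of a hyperbolic group $H$ normalized by a non-elementary subgroup $K$.

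\begin{de}[\cite{And19}]
A finite subgroup $C$ of a hyperbolic group $H$ is \emph{legal} if $N_H(C)$ is non-elementary and $E_H(N_H(C))=C$. The group $H\ast_C(C\times\mathbb Z)$ is then a \emph{legal large extension} of $H$. A \emph{multiple legal large extension} is the result of finitely many such extensions, possibly none.
\end{de}

\begin{te}[{\cite[Theorem 1.10]{And19}, \cite[Theorem 1.4]{And19b}}]\label{andre}
If $G$ is a multiple legal large extension of a non-elementary hyperbolic group $H$, then $H\preceq_2G$. Conversely, a non-elementary finitely generated virtually free group is a multiple legal large extension of each of its $\forall\exists$-elementary subgroups.
\end{te}

Our aim is to pass from virtually free groups to all hyperbolic groups. This requires a second kind of extension. A \emph{QH group} is an extension $1\to F\to Q\to\pi_1(\cO)\to1$, where the \emph{fiber} $F$ is finite and $\cO$ is a compact connected hyperbolic $2$-orbifold without mirrors, possibly with boundary. Its \emph{peripheral subgroups} $Q_1,\dots,Q_k$ are the preimages of the groups of the boundary components and of the conical points, one for each. If there are none, we set $k=1$ and $Q_1=F$. Let $\Sigma$ be the complement of the conical points in $\cO$. We call $Q$ \emph{large} if $\Sigma$ carries a pseudo-Anosov homeomorphism. For an essential curve $c$ of $\Sigma$ (see paragraph \ref{orb}), $Q_c$ denotes the maximal virtually cyclic subgroup of $Q$ that contains a lift of $c$.

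\begin{de}\label{floor}
An \emph{orbifold extension} of a group $B$ is a group
\[G=\langle B,Q,t_1,\dots,t_k\mid t_1=1,\ t_iqt_i^{-1}=\beta_i(q)\text{ for }q\in Q_i\rangle,\]
where $Q$ is a QH group and the $\beta_i:Q_i\to B$ are embeddings. It is a \emph{floor} over $B$ if $B$ is non-elementary hyperbolic, $Q$ is large, and there is a \emph{discriminating} sequence of retractions $r_n:G\to B$, meaning that each $g\neq1$ is killed by only finitely many $r_n$.

The floor is \emph{legal} if this sequence and an essential curve $c$ can be chosen so that no subgroup of $B$ contains $r_n(Q_c)$ with index between $2$ and $n$. This holds, for instance, if $r_n(Q_c)$ is a maximal virtually cyclic subgroup of $B$ for all $n$.

A \emph{tower} over $H$ is a group obtained from $H$ by finitely many legal large extensions and floors. It is \emph{legal} if all its floors are.
\end{de}

Here is our main result.

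\begin{te}\label{main}
Let $G$ be a non-elementary hyperbolic group, and let $H$ be a subgroup of $G$. Consider the following assertions:
\begin{enumerate}
\item some multiple legal large extension of $G$ is a legal tower over $H$;
\item $H$ is $\forall\exists$-elementary in $G$;
\item some multiple legal large extension of $G$ is a tower over $H$ in which every floor with closed orbifold is legal.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. The three assertions are equivalent if $G$ has no element of order two, or if $G$ is virtually free.
\end{te}

\begin{rque}
No floor is virtually free, and our proof gives back the second half of Theorem \ref{andre} (see paragraph \ref{end}).
\end{rque}

For a single floor, we have an exact criterion with no restriction on torsion.

\begin{te}\label{onefloor}
Let $G$ be a floor over $B$. Then $B\preceq_2G$ if and only if the floor is legal. If $B$ has no element of order two and $\cO$ has non-empty boundary, the floor is always legal.
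\end{te}

Involutions are a real obstacle: with them, (3) does not imply (2), by Remark \ref{last}. The reason is that the hyperelliptic involution of a small surface preserves all its curves (compare \cite{Sin72}). The same fact leads to our last result.

\begin{te}\label{example}
Let $H$ be the free product of four groups of order two. There exist a hyperbolic group $G$ with $H\preceq_2G$, and a $\forall\exists\forall$-sentence that is true in $H$ and false in $G$.
\end{te}

Thus $\forall\exists$-equivalent hyperbolic groups need not be elementarily equivalent, in contrast with the torsion-free case \cite{Sel09}. Moreover, the equivalence between $\forall\exists$-elementary and $\exists\forall\exists$-elementary subgroups stated in \cite[Theorem 1.7]{And19b} does not extend to hyperbolic groups.

\begin{rque}
Two questions are left open. We do not close the gap between (1) and (3) for groups with involutions. Nor do we decide whether the base of a legal tower is elementary; for legal large extensions this is a conjecture of Andr\'e \cite{And19}.
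\end{rque}

The proof of $(2)\Rightarrow(3)$ uses Perin's preretractions and pinched curves \cite{Per11}, which Andr\'e adapted to torsion in \cite{And18}. There they produce \emph{quasi-floors}, whose base is in general neither a subgroup nor a quotient. We obtain actual retractions by first enlarging $G$, an idea modelled on the addition of free factors in \cite{GLS}. The proof of Theorem \ref{onefloor} follows Sela's method of test sequences and formal solutions \cite{Sel03}. Heil \cite{Hei18} developed this method with torsion, and obtained formal solutions in closures of towers. We need them in the floor itself, and legality is the condition under which they exist there.

\section{Preliminaries}

\subsection{First-order formulas and ultrapowers}

We write $\ad(g)$ for the map $x\mapsto gxg^{-1}$. In a hyperbolic group $G$, an element $g$ of infinite order lies in a unique maximal virtually cyclic subgroup $M_G(g)$, which contains every finite subgroup normalized by $g$. Two elements of infinite order are \emph{independent} if they generate a non-elementary group. For a suitable integer $N$, infinite order and independence are expressed by $g^N\neq1$ and $[g^N,h^N]\neq1$. So both are eventually preserved by a discriminating sequence of retractions.

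Fix a non-principal ultrafilter on $\mathbb N$; the words ``almost all'' refer to it. A sequence of homomorphisms $\psi_n:L\to\Gamma$ defines a homomorphism $\psi$ from $L$ to the ultrapower $\up\Gamma$. Hyperbolic groups are equationally noetherian \cite{RW}. For $\Gamma$ hyperbolic and $L$ finitely generated, this has the following standard consequences:
\begin{itemize}
\item the Zariski topology on $\mathrm{Hom}(L,\Gamma)$ is noetherian;
\item $\ker\psi\subset\ker\psi_n$ for almost all $n$;
\item there is no infinite sequence of proper epimorphisms between finitely generated subgroups of $\up\Gamma$ (the \emph{descending chain condition});
\item if $\Gamma\subset L$, then $\Gamma\preceq_1L$ if and only if there is a discriminating sequence of retractions $L\to\Gamma$.
\end{itemize}

\begin{lemme}\label{logic}
Let $G$ be a hyperbolic group with a finite generating tuple $\mathbf g$, and let $H\preceq_1G$.
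\begin{enumerate}
\item $H$ is a retract of $G$, hence is hyperbolic. One has $M_H(h)=M_G(h)$ for $h\in H$ of infinite order, and legal subgroups of $H$ are legal in $G$.
\end{enumerate}
Suppose moreover that $H\preceq_2G$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $H\subset B\preceq_1G$, then $H\preceq_2B$.
\item Every finite subgroup of $G$ is conjugate into $H$.
\item There are retractions $\varphi_n:G\to H$ such that each universal formula with parameters in $H$ satisfied by $\mathbf g$ in $G$ is satisfied by $\varphi_n(\mathbf g)$ in $H$ for $n$ large. We call such a sequence \emph{generic}. It is discriminating, and it identifies $G$ with a subgroup $G\preceq_1\up H$.
\item Let $(\varphi_n)$ be generic, let $A$ be a maximal two-ended subgroup of $G$ and let $d\geq2$. For $n$ large, $\varphi_n(A)$ has index $d$ in no subgroup of $H$.
\end{enumerate}
\end{lemme}

\begin{proof}
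(1) Write each $h\in H$ as a word $w_h(\mathbf g)$. The system formed by the relations of $G$ and the equations $w_h(\mathbf x)=h$ is equivalent in $G$ to a finite subsystem. So it has a solution in $H$, which defines a retraction. Next, choose a retraction that is injective on the finite subgroups of $M_G(h)$. It embeds $M_G(h)$ into $M_H(h)$ and fixes $M_H(h)$, so the two groups are equal. Hence $E_G(K)=E_H(K)$ for $K\subset H$ non-elementary, which gives the last claim.

(2) A $\forall\exists$-sentence with parameters in $H$ passes from $H$ to $G$, and then to $B$ since $B\preceq_1G$. It passes from $B$ to $H$ since $H\preceq_1B$.

(3) A $\forall\exists$-formula says that every subgroup of bounded order is conjugate to a member of a given finite list.

(4) Enumerate the universal formulas in question. Each finite conjunction of them has a solution in $G$, hence in $H$.

(5) Up to isomorphism fixing $A$, there are finitely many groups $A'$ containing $A$ with index $d$. Indeed, there are finitely many two-ended groups with torsion of bounded order, and $\mathrm{Out}(A)$ is finite. The inclusion of $A$ in $G$ extends to no homomorphism $A'\to G$ that is injective on finite subgroups, and this is a universal condition.
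\end{proof}

\subsection{Orbifolds}\label{orb}

Let $Q$ be a QH group. Its \emph{boundary subgroups} are the conjugates of its infinite peripheral subgroups. The group $Q$ is one-ended relative to them, and each finite subgroup of $Q$ is conjugate into some $Q_i$. By a \emph{curve} we mean a two-sided simple closed curve of $\Sigma$ which is not parallel to the boundary and bounds no disc with at most one puncture. It is \emph{essential} if it bounds no M\"obius band. A \emph{family} of curves consists of disjoint, pairwise non-parallel curves. It defines a splitting of $Q$, whose vertex groups are called \emph{pieces}. We shall use the following classical facts.

\begin{enumerate}
\item[(O1)] If $Q$, or a piece, acts on a simplicial tree with elliptic boundary subgroups, then there is a family of curves such that the group of each curve fixes an edge and each complementary piece fixes a vertex (apply \cite[Theorem III.2.6]{MS84} to the subtree fixed by $F$).
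\item[(O2)] Suppose $\partial\cO\neq\varnothing$, and let $K\subset Q$ be finitely generated of infinite index. Then $K$ acts on a tree with finite edge stabilizers, whose vertex stabilizers are finite or contained in boundary subgroups, and in which the intersections of $K$ with boundary subgroups are elliptic. Indeed, the corresponding cover is non-compact, so it retracts onto a graph of finite groups containing its compact boundary components.
\item[(O3)] If $A\to A'$ is an epimorphism between finitely generated free products of cyclic groups, then $\chi(A)\leq\chi(A')$, with equality only for an isomorphism. To see this, pull back a free subgroup of finite index of $A'$, say of rank $r$. Its preimage has $m\geq r$ infinite cyclic free factors, and Euler characteristic at most $1-m$, with equality only if it is free. Finally, free groups of finite rank are Hopfian.
\item[(O4)] Call \emph{hole} a boundary component or a puncture. If $Q$ is not large, then $\Sigma$ is a sphere with three holes, a projective plane with two holes, a Klein bottle with one hole, or the closed non-orientable surface of genus three (see \cite{Pen88}). The first two have finite mapping class group. The last two contain a curve that is invariant under all mapping classes. It cuts the third into a pair of pants, and the fourth into a one-holed torus and a M\"obius band.
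\end{enumerate}

\subsection{Relative Stallings splittings and star splittings}

Let $G$ be finitely generated, with finite subgroups of bounded order, and let $P$ be a trivial or infinite subgroup. By Linnell's accessibility theorem (see \cite[\S2.3]{And19b}), $G$ has a \emph{Stallings splitting relative to $P$}. Its edge groups are finite, $P$ is elliptic, and each vertex group is finite, one-ended, or one-ended relative to a conjugate of $P$. We call its infinite vertex groups the \emph{factors} of $G$ relative to $P$.

A \emph{star splitting} has a central vertex whose group $Q$ is QH, and exactly $k$ edges, with groups $Q_1,\dots,Q_k$, each joining the central vertex to a non-central one. In its Bass--Serre tree, the stabilizers of two distinct edges at a central vertex intersect in the fiber. Hence \emph{a subgroup of order greater than $|F|$ fixes at most one non-central vertex}. An orbifold extension is a star splitting with a single non-central vertex; it is hyperbolic if $B$ is, by \cite{BF92}.

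\begin{lemme}\label{star}
Suppose that a QH group $Q$ is a vertex group in a splitting of a group $L$, and that each incident edge group is finite or contained in a boundary subgroup. Then $L$ has a star splitting with central group $Q$, in which the other vertex groups fix non-central vertices. If $L$ is hyperbolic, $F$ is legal in $L$, and $Q_c$ is a maximal virtually cyclic subgroup of $L$ for each essential curve $c$.
\end{lemme}

\begin{proof}
For each $i$, attach to $Q$ a new vertex with group $Q_i$, along an edge with group $Q_i$. Move each old edge incident to $Q$ to a new vertex that contains a conjugate of its group, and collapse all old edges. The group $Q$ fixes a single vertex of the resulting tree, and so does each infinite subgroup of $Q_c$. So $Q$ contains every finite subgroup that it normalizes, and every virtually cyclic overgroup of $Q_c$. The last assertion follows.
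\end{proof}

\subsection{The JSJ decomposition and the modular group}

Let $U$ be a factor of a hyperbolic group $G$ relative to a subgroup that is trivial or finitely generated non-elementary. Let $P$ be this subgroup if $U$ contains it, and let $P=1$ if $U$ contains no conjugate of it. The group $U$ has a canonical JSJ splitting $\Lambda$ relative to $P$, over virtually cyclic groups with infinite center \cite{GL17}. Its vertex groups are virtually cyclic, rigid or QH, and a non-trivial $P$ lies in a rigid one. Edge groups incident to a QH vertex are boundary subgroups, and a closed orbifold occurs only if $U$ itself is QH.

The \emph{modular group} $\Mod_P(U)$ consists of the automorphisms that act trivially on the underlying graph and restrict to a conjugation on each finite subgroup and each non-QH vertex group. A \emph{preretraction} is a homomorphism $U\to G$ that restricts to a conjugation on these same subgroups.

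\begin{te}[{\cite{RW}, \cite[\S2.2]{And18}, \cite[Theorem 2.32]{And18b}}]\label{mod}
Let $\Gamma$ be a hyperbolic group, equal to $G$ if $P\neq1$. There is a finite set $W_0\subset U\setminus\{1\}$ such that, for each non-injective $f:U\to\Gamma$ equal to the identity on $P$, some $f\circ\sigma$ with $\sigma\in\Mod_P(U)$ kills an element of $W_0$. If $P=1$, there are finitely many embeddings $U\to\Gamma$ up to $\Mod_P(U)$ and conjugation.
\end{te}

\begin{prop}[{\cite[Proposition 7.2]{And18}, \cite[Lemma 2.17 and proof of Lemma 3.6]{And19b}}]\label{inj}
If a preretraction maps each QH vertex group of $\Lambda$ isomorphically onto a conjugate of itself, then it is injective, and its image lies in a conjugate of $U$.
\end{prop}

\subsection{Limit trees}

Let $\Gamma$ be hyperbolic and let $L$ be finitely generated. For $f:L\to\Gamma$, let $|f|$ be the maximal word length of the image of a generator. If $|\psi_n|\to\infty$, then $L$ acts on a real tree $Y$ with base point $o$, the limit of the Cayley graph of $\Gamma$ rescaled by $|\psi_n|$.

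\begin{te}\label{rips}
Suppose that $\psi:L\to\up\Gamma$ is injective.
\begin{enumerate}
\item \emph{(\cite[Theorem 5.1]{Gui08}, \cite{RW})} Let $L_1\subset L$ be finitely generated, not elliptic in $Y$, and one-ended relative to a possibly trivial elliptic subgroup. Its minimal subtree is a graph of actions whose vertex actions are simplicial, axial, or of orbifold type. In the last case the kernel of the vertex action is finite, and the quotient is the group of a compact $2$-orbifold, possibly with mirrors, acting on the tree dual to an arational measured foliation.
\item \emph{(Relative shortening argument, \cite{RS94,RW}; see also \cite{And18b,And19})} Suppose that $L$ is one-ended relative to a finitely generated subgroup $P$ which fixes $o$ and is not virtually abelian. For almost all $n$, there is an automorphism $\sigma$ of $L$, equal to the identity on $P$ and to a conjugation on each finite subgroup, such that $|\psi_n\circ\sigma|<|\psi_n|$.
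\end{enumerate}
\end{te}

\subsection{Twists}\label{twists}

Let $G$ act on a simplicial tree with base vertex $o$. Assign to each oriented edge $e$ an element $z_e$ of the center of $G_e$, so that $z_{ge}=gz_eg^{-1}$ and $z_{\bar e}=z_e^{-1}$. If $e_1,\dots,e_m$ are the edges of $[o,go]$, put
\[\tau_j(g)=z_{e_1}^j\cdots z_{e_m}^j\,g.\]
Then $\tau_j$ is a product of Dehn twists. It is the identity on $G_o$ and a conjugation on each vertex group. We shall combine this formula with the hyperbolic form of Baumslag's lemma \cite{Bau62}. If $y_1,\dots,y_m$ are elements of infinite order in a hyperbolic group, and consecutive ones are independent, then
\begin{equation}\label{baum}
|y_1^j\cdots y_m^j|=j\,(\|y_1\|+\dots+\|y_m\|)+O(1)\qquad\text{as }j\to\infty,
\end{equation}
where $\|\cdot\|$ is the stable length. Indeed, the Gromov products at the corners of this broken quasi-geodesic are bounded independently of $j$.

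\section{Elementary subgroups of hyperbolic groups}

In this section we prove the implication $(2)\Rightarrow(3)$ of Theorem \ref{main}. Whenever $H\preceq_2G$, factors are taken relative to $H$; note that $H$ is non-elementary if $G$ is.

\subsection{Elementary subgroups lie in the base of a floor}

The main step is the following result, which we shall prove after four lemmas.

\begin{prop}\label{step}
Let $G$ be a non-elementary hyperbolic group, and let $H\preceq_2G$. If $G$ is not a multiple legal large extension of $H$, then some multiple legal large extension of $G$ is a floor over a subgroup $B\supset H$, and $Q$ is conjugate into a factor of $G$. If $\cO$ is closed, this floor is legal and $B$ has fewer conjugacy classes of factors than $G$.
\end{prop}

The first lemma is the hyperbolic analogue of \cite[Proposition 3.10]{And19b}.

\begin{lemme}\label{terminal}
If $H\preceq_2G$ and all factors of $G$ are conjugate to $H$, then $G$ is a multiple legal large extension of $H$.
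\end{lemme}

\begin{proof}
Take a Stallings splitting with as few vertices as possible. A finite vertex group is conjugate into $H$, so it fixes a path from its vertex to a vertex of another orbit. An edge of this path can be collapsed, which contradicts minimality. Hence $G$ is a multiple HNN extension of $H$ over finite groups $C_i$, with stable letters $s_i$. Replacing $s_i$ by $r(s_i)^{-1}s_i$ for a retraction $r:G\to H$, we may assume that $s_i$ centralizes $C_i$.

The group $N_H(C_i)$ is infinite, since $N_G(C_i)$ is and $H\preceq_1G$. If it were virtually cyclic, a universal formula would force $N_G(C_i)$ to lie in some $M_G(h)$ with $h\in H$. This is absurd, since $M_G(h)\subset H$. Every element of $H$ that normalizes $C_i$ normalizes $E=E_H(N_H(C_i))$, so the same holds in $G$. Thus $E\subset H\cap s_iHs_i^{-1}=C_i$. So $C_i$ is legal in $H$, and it stays legal in each successive extension by Lemma \ref{logic}(1).
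\end{proof}

\begin{lemme}\label{stab}
Let $H\preceq_2G$, and suppose that $G$ has a star splitting in which $H$ fixes a non-central vertex. Let $m$ be the number of generators of $Q$, and let $G^+=G\ast_F(F\times F_{m+k-1})$. Then $G^+$ is an orbifold extension, with QH group conjugate to $Q$, of a subgroup $B\supset H$ such that
\begin{equation}\label{fusion}
\text{every finite subgroup of $B$ is conjugate in $B$ into $H$.}
\end{equation}
\end{lemme}

\begin{proof}
Let $q_1,\dots,q_m$ generate $Q$, and let $Q'=F\rtimes F(x_1,\dots,x_m)$, where $x_j$ acts on $F$ as $q_j$ does. Add to the star a vertex with group $Q'$. For each edge $e_i$, add an edge $e'_i$ with group $F$ from the new vertex to the non-central endpoint of $e_i$, embedded there in the same way as $F\subset Q_i$. The elements $q_j^{-1}x_j$, and the loops formed by $e_i$ and $e'_i$ for $i\geq2$, centralize $F$. They show that the new graph of groups has fundamental group $G^+$. Let $B$ be the fundamental group of the subgraph obtained by deleting the central vertex.

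By Lemma \ref{star} and Theorem \ref{andre}, we have $H\preceq_2G^+$. So a finite subgroup $C$ of $B$ is conjugated into $H$ by a reduced loop of the graph of groups. Each time this loop passes through the central vertex, as $e_i\,q\,\bar e_j$, the corresponding conjugate of $C$ lies in $F$. Replace this passage by $e'_i\,x\,\bar e'_j$, where $x\in Q'$ acts on $F$ as $q$ does. The new loop lies in $B$ and has the same effect on $C$.
\end{proof}

The next lemma is a variant of \cite[Lemma 7.4]{And18}, which goes back to \cite{Per11}.

\begin{lemme}\label{pinch}
Let $G$ be an orbifold extension of $B$ with $\partial\cO\neq\varnothing$. Let $R$ be a QH group whose orbifold $\cO_R$ has non-empty boundary, and let $p:R\to G$ map each boundary subgroup into a conjugate of $B$. Suppose that either $\chi(\cO_R)>\chi(\cO)$, or $R=Q$ and $p$ is injective on $F$ but does not map $Q$ isomorphically onto a conjugate of $Q$. Then $\cO_R$ has a family of curves whose groups have finite image, such that $p$ maps each complementary piece into a conjugate of $B$.
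\end{lemme}

\begin{proof}
Take a maximal family of curves with finite image, and let $R'$ be a piece. Apply (O1) to its action on the Bass--Serre tree of $G$. This cuts $R'$ into smaller elliptic pieces, along curves whose image is infinite and fixes an edge. An infinite group fixes at most one non-central vertex. So it suffices to show that each smaller piece $R''$ fixes a non-central vertex.

Otherwise, we may assume that $K=p(R'')$ lies in $Q$ and in no conjugate of a peripheral subgroup. The image of each boundary subgroup of $R''$ is finite or fixes an edge at the central vertex, so it is finite or lies in a boundary subgroup of $Q$. If $K$ had infinite index, (O2) and (O1) would give a new curve with finite image. So $K$ has finite index. Then $p$ maps the fiber of $R''$ into $F$, and induces an epimorphism from the group $\pi_1(\cO'')$ of the piece onto a subgroup of finite index $d$ of $\pi_1(\cO)$. By (O3),
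\[\chi(\cO)\leq\chi(\cO_R)\leq\chi(\cO'')\leq d\,\chi(\cO)<0.\]
Therefore we are in the case $R=Q$, we have $d=1$, and $\pi_1(\cO'')\to\pi_1(\cO)$ is an isomorphism. It maps distinct conjugacy classes of boundary subgroups onto distinct ones, so $\cO''$ has no more boundary components than $\cO$. But a proper piece with the same Euler characteristic as $\cO$ contains $\partial\cO$ and has at least one more boundary component. Hence $R''=Q$, and $p$ maps $Q$ isomorphically onto itself, a contradiction.
\end{proof}

\begin{lemme}\label{retr}
Let $G$ be an orbifold extension of a group $B\supset H$ satisfying \eqref{fusion}, and let $\varphi:G\to H$ be a retraction.
\begin{enumerate}
\item Suppose $\partial\cO\neq\varnothing$. Let $p$ be an endomorphism of $G$ which is the identity on $B$ and does not map $Q$ isomorphically onto a conjugate of $Q$. Then there is a retraction $r:G\to B$ with $\varphi\circ r=\varphi\circ p$.
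\item Suppose $\partial\cO=\varnothing$. Then there is a retraction $r:G\to B$ with $\varphi\circ r=\varphi$, such that $r_{|Q}$ is conjugate in $B$ to $\varphi_{|Q}$.
\end{enumerate}
\end{lemme}

\begin{proof}
Recall how a homomorphism is defined on the fundamental group of a graph of groups. One gives a homomorphism $f_x$ on each vertex group and, for each edge $e$ from $x$ to $y$, an element $g_e$ such that $f_x=\ad(g_e)\circ f_y$ on $G_e$. Loops are then evaluated letter by letter. We take $B$ as base vertex, with the identity map on it.

(1) Refine the splitting of $G$ along the curves of Lemma \ref{pinch}. Then $p$ is given by such data in which every $f_x$ takes its values in $B$. If $f_x(G_e)$ is infinite, it fixes only one non-central vertex, so $g_e\in B$. If it is finite, then by \eqref{fusion} we can write $g_e=bg'b'$, where $b,b'\in B$ and $g'$ conjugates a finite subgroup $C\subset H$ into $H$, the group $C$ being $b'f_y(G_e)b'^{-1}$. Now $\varphi(g')$ acts on $C$ as $g'$ does. So we may replace $g_e$ by $b\varphi(g')b'$. The new data take their values in $B$ and define $r$. Since $\varphi\circ\varphi=\varphi$, the old and the new data have the same image under $\varphi$.

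(2) Start from the data of the identity map. All edge groups are finite, so $g_e=bg'$, where $b\in B$ and $g'$ conjugates $Q_i$ into $H$. Replace the identity of $Q$ by $\varphi_{|Q}$, and $g_e$ by $b\varphi(g')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
By Lemma \ref{terminal}, $G$ has a factor $U$ which either contains $H$ strictly (put $P=H$) or contains no conjugate of $H$ (put $P=1$). Let $\Lambda$ be its JSJ splitting relative to $P$.

\smallskip
\emph{Step 1: small orbifolds.} Refine $\Lambda$ into a splitting $\Lambda'$, using the invariant curves of (O4). Consider the modular automorphisms with the following two properties. On each vertex group of $\Lambda'$ that is not a large QH group, they are conjugations. On each large one $Q$, they agree up to conjugation with an automorphism of $Q$ that is a conjugation by an element of $Q$ on each $Q_i$. By (O4), and since the groups $\mathrm{Out}(Q_i)$ are finite, they form a subgroup $\Mod'$ of finite index. We claim that the following holds.
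\begin{quote}
$(\dagger)$ If a preretraction $p$ is a conjugation on each non-large vertex group of $\Lambda'$, and maps each large one isomorphically onto a conjugate of itself, then $p$ is injective and $p(U)$ lies in a conjugate of $U$.
\end{quote}
By Proposition \ref{inj}, it suffices to examine a QH group $Q$ of $\Lambda$ that was cut along an invariant curve, with edge group $A$. In the case of the Klein bottle, we may assume that $p$ is the identity on the piece. It then multiplies the stable letter by an element that centralizes $A$, hence lies in $A$. So $p$ restricts to an automorphism of $Q$. In the other case, $Q=U=Q'\ast_AQ''$, where $Q''$ corresponds to the M\"obius band, and we may assume that $p$ is the identity on $Q''$. Then $p(Q')$ is a conjugate of $Q'$ containing $A$, so it is conjugate to $Q'$ by an element of $Q''$. Thus $p(Q)=Q$, and $Q$ is Hopfian. This proves $(\dagger)$.

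\smallskip
\emph{Step 2: enlarging $G$.} Refine a Stallings splitting of $G$ by $\Lambda'$. For each large vertex group $Q$, add the stable letters prescribed by Lemmas \ref{star} and \ref{stab}. We still write $G$ for the resulting multiple legal large extension; its factors are unchanged. The order in which the letters are added is irrelevant. So, for each large $Q$, the group $G$ is an orbifold extension of a subgroup $B_Q\supset H$ satisfying \eqref{fusion}; we replace $Q$ by the conjugate that occurs in this extension. Let $(\varphi_n)$ be a generic sequence, and identify $G$ with a subgroup of $\up H$.

Suppose that $U$ is itself a large QH group $Q$, with closed orbifold. Apply Lemma \ref{retr}(2) to each $\varphi_n$. The resulting retractions onto $B_Q$ are discriminating. By Lemma \ref{logic}(5) and (1), a subsequence shows that the floor is legal. By construction, the factors of $B_Q$ are those of $G$ that are not conjugate to $U$, and we are done.

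\smallskip
\emph{Step 3: orbifolds with boundary.} Now all large vertex groups have non-empty boundary. If $P=H$, no $\varphi_n$ is injective on $U$. By Theorem \ref{mod}, there are $\sigma_n\in\Mod'$ such that $\psi=(\varphi_n\circ\sigma_n):U\to\up H$ satisfies one of the following: $\psi$ is not injective, or $P=1$ and $\psi$ is conjugate to a homomorphism with values in $H$.

For $Q$ large, let $\mathcal M_Q$ be the group of automorphisms of $G$ that preserve $Q$ and are the identity on $B_Q$. By the definition of $\Mod'$, the map $\sigma_n$ agrees on $Q$, up to conjugation, with some $\alpha_n\in\mathcal M_Q$. Put $\psi_Q=(\varphi_n\circ\alpha_n):G\to\up H$.

Fix a finite set $W\subset G\setminus\{1\}$. For $\beta\in\mathcal M_Q$, let $X_\beta$ be the closed set of those $f\in\mathrm{Hom}(G,H)$ such that $f\circ\beta$ kills an element of $W$. The intersection of all the $X_\beta$ is the intersection of finitely many of them. For $n$ large it does not contain $\varphi_n\circ\alpha_n$, as one sees by taking $\beta=\alpha_n^{-1}$. Hence there is $\beta_Q\in\mathcal M_Q$ such that $\psi_Q\circ\beta_Q$ kills no element of $W$.

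Let $L\subset\up H$ be generated by $G$, $\psi(U)$, the groups $\psi_Q(G)$, and finitely many conjugating elements. These are the elements that induce $\psi$ on the non-large vertex groups and on representatives of the finite subgroups of $U$, those that relate $\psi$ to $\psi_Q$ on each $Q$, and the one that conjugates $\psi(U)$ into $H$ if we are in that case. Since $G\preceq_1L$, there is a retraction $\rho:L\to G$ that kills no element of the sets $\psi_Q(\beta_Q(W))$.

The map $\rho\circ\psi$ is a preretraction, and it is a conjugation on the non-large vertex groups. It violates the conclusion of $(\dagger)$. So it fails to map some large $Q$ isomorphically onto a conjugate of $Q$. Then $p=\rho\circ\psi_Q\circ\beta_Q$ satisfies the hypotheses of Lemma \ref{retr}(1) and kills no element of $W$. Choose $\varphi_n$ that kills no element of $p(W)$. The lemma gives a retraction $G\to B_Q$ that kills no element of $W$. As $W$ exhausts $G\setminus\{1\}$, some $Q$ occurs infinitely often, and $G$ is a floor over the corresponding $B_Q$.
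\end{proof}

\subsection{Proof of the implication $(2)\Rightarrow(3)$}

In Proposition \ref{step}, one has $H\preceq_2B$ by Theorem \ref{andre} and Lemma \ref{logic}(2). So the proposition can be applied again. This produces groups
\[G=G_0\subset G_0^+\supset G_1\subset G_1^+\supset G_2\subset\cdots,\]
where $G_i^+$ is a multiple legal large extension of $G_i$ and a floor over $G_{i+1}$. We first show, with an idea from \cite{And18}, that the process stops.

Choose retractions $r_i:G_i^+\to G_{i+1}$, and let $K_i\subset G_i$ be the image of $G$ under $r_{i-1}\circ\dots\circ r_0$. Each factor of $G_{i+1}$ is conjugate into a factor of $G_i^+$, and $r_i$ maps its conjugates to conjugates of itself. By induction, $K_i$ contains a conjugate of every factor of $G_i^+$. The groups $K_i$ embed in $\up H$. By the descending chain condition, for $i$ large, $r_i$ is injective on $K_i$, hence on every factor of $G_i^+$.

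Suppose that the floor has non-empty boundary for such an $i$. Let $U$ be a factor that contains a conjugate of $Q$, chosen so that $U\cap G_{i+1}$ is infinite. The group $r_i(U)$ is one-ended, or one-ended relative to a conjugate of $H$, so it lies in a factor. This factor is $U$, because $r_i(U)\cap U$ is infinite. Thus $r_i$ restricts to an injective idempotent endomorphism of $U$, that is, to the identity. Hence a conjugate of $Q$ lies in $G_{i+1}$, which is absurd. So eventually all floors are closed, and each of them lowers the number of factors. The process therefore stops, at a multiple legal large extension of $H$.

It remains to move all the enlargements to the top. Let $G'$ be a floor over $B$, and let $B^+=B\ast_C(C\times\mathbb Z)$ be a legal large extension. By Lemma \ref{logic}(1), $G'\ast_C(C\times\mathbb Z)$ is a legal large extension of $G'$. It is also a floor over $B^+$: extend the retractions by the identity on $\mathbb Z$ and use normal forms. This floor is legal if the original one is, since $M_{B^+}(h)=M_B(h)$ for $h\in B$ of infinite order. Assertion (3) follows by descending induction on $i$. \qed

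\section{Elementary floors}

In this section we prove Theorem \ref{onefloor}, and complete the proof of Theorem \ref{main}. Let $G$ be a floor over $B$, with discriminating retractions $r_n$, and let $c$ be an essential curve. We assume that one of the following holds:
\begin{enumerate}
\item[(a)] $(r_n)$ and $c$ are as in the definition of a legal floor;
\item[(b)] $B$ has no element of order two, and $\partial\cO\neq\varnothing$.
\end{enumerate}
Our goal is to show that $B\preceq_2G$.

\subsection{Test sequences}

For an essential curve $e$, let $T_e$ be the $G$-tree obtained by refining the splitting of $G$ along $e$ and collapsing the $k$ original edges. Let $o$ be the vertex fixed by $B$. Choose an element $z$ of infinite order that is central in the edge group and generates a normal subgroup of $Q_e$. The corresponding twists (paragraph \ref{twists}) are the identity on $B$, preserve $Q$, and induce powers of the Dehn twist about $e$. Let $\mathcal T$ be the group generated by all of them, as $e$ varies.

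Let $\cL$ be the closure of the set of essential curves in the space of projective measured laminations of $\Sigma$. A measured lamination defines a $Q$-invariant measure on the set of pairs of points of $\partial Q$. If a group $Q^+$ contains $Q$ with finite index, it acts on $\partial Q$. Let $\cL(Q^+)\subset\cL$ be the closed set of laminations whose measure is $Q^+$-invariant.

\begin{lemme}\label{baire}
There is an arational lamination $\lambda\in\cL$ that is interior to every set $\cL(Q^+)$ containing it, and that is the limit of a sequence of curves $c_n\in\mathcal Tc$. Moreover, any finite set of essential curves is mapped into any non-empty open subset of $\cL$ by some homeomorphism of $\Sigma$.
\end{lemme}

\begin{proof}
If $i(e,\mu)>0$, the images of $\mu$ under high powers of the twist about $e$ converge projectively to $e$. Iterating a pseudo-Anosov map gives an essential curve that crosses any given finite set of curves. So, by twisting twice, we can move any finite set of essential curves close to any essential curve, with an element of $\mathcal T$. This proves the last assertion, and shows that $\mathcal Tc$ is dense in $\cL$.

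Likewise, the orbit of the attracting lamination of a pseudo-Anosov map is dense in $\cL$. So, for each non-peripheral simple closed curve $\gamma$, the open set $\{i(\cdot,\gamma)>0\}$ is dense. There are countably many overgroups $Q^+$ up to isomorphism fixing $Q$, and the frontier of each $\cL(Q^+)$ is nowhere dense. We conclude by Baire's theorem.
\end{proof}

\begin{lemme}\label{test}
There is a discriminating sequence of retractions $\varphi_n:G\to B$, with $|\varphi_n|\to\infty$, such that:
\begin{enumerate}
\item $\varphi_n(Q_{c_n})$ is conjugate to $r_{m_n}(Q_c)$ for some $m_n\geq n$;
\item in the limit tree, the minimal subtree of $Q$ is dual to $\lambda$.
\end{enumerate}
\end{lemme}

\begin{proof}
Choose $\alpha_n\in\mathcal T$ mapping $c_n$ to $c$, and $\ell_n\to\infty$ such that $c_n/\ell_n$ converges to a measured lamination representing $\lambda$. Let $T_n$ be the tree $T_c$, with the action precomposed by $\alpha_n$, and let $d_n$ be its metric. An element $q\in Q$ has translation length $i(q,c_n)=O(\ell_n)$ in $T_n$.

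We may arrange that $d_n(o,go)=O(\ell_n)$ for each $g\in G$. Suppose first that $Q_1\neq F$. Then each $Q_i$ contains an element whose only fixed point in the minimal subtree of $Q$ is $t_i^{-1}o$. The distance between the fixed points of two such elements, or of their conjugates, is half the translation length of their product. This bounds $d_n(o,t_i^{-1}o)$ and $d_n(o,qo)$ for $q\in Q$. Now suppose that $Q_1=F$. Some vertex of the minimal subtree of $Q$ is moved $O(\ell_n)$ by the generators of $Q$. Since the centralizer $Z_Q(F)$ has finite index in $Q$, the $Z_Q(F)$-orbit of $o$ passes at bounded distance from this vertex. So it suffices to compose $\alpha_n$ with an automorphism that fixes $B$ and conjugates $Q$ by an element of $Z_Q(F)$.

Let $\tau_j$ be the twists of $T_c$. For consecutive edges $e,e'$ of a geodesic, $z_e$ and $z_{e'}$ are independent, with one exception. The curve $c$ may bound a disc with two conical points of order two, and the edges may meet at the corresponding vertex; then $z_e=z_{e'}$. Take $m_n\geq n$ so large that $r_{m_n}$ is injective on $\alpha_n(S_n)$, where $S_n$ is the ball of radius $n$ in $G$, and preserves infinite order and independence for the finitely many $z_e$ met along $[o,\alpha_n(g)o]$ for $g\in S_n$. Put $\varphi_n=r_{m_n}\circ\tau_{j_n}\circ\alpha_n$ and $\kappa_n=j_n\|r_{m_n}(z)\|$. By \eqref{baum}, if $j_n$ is large enough, then $\kappa_n\geq1$ and every $g\in S_n\setminus\{1\}$ satisfies
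\[\varphi_n(g)\neq1\qquad\text{and}\qquad\bigl|\,|\varphi_n(g)|/\kappa_n-d_n(o,go)\,\bigr|\leq1.\]
Thus $|\varphi_n|$ is comparable to $\kappa_n\ell_n$, and the translation lengths of $Q$ in the limit tree are a positive multiple of $i(\cdot,\lambda)$. They determine the minimal subtree, which gives (2). Finally, $\tau_j$ is a conjugation on $Q_c$, which gives (1).
\end{proof}

We fix such a sequence $(\varphi_n)$, and identify $G$ with its image in $\up B$.

\begin{lemme}\label{maximal}
Let $Q^+\subset\up B$ contain $Q$ with finite index. Suppose that $\lambda\in\cL(Q^+)$, and that $Q^+/N$ is the group of a hyperbolic $2$-orbifold, possibly with mirrors, for some finite normal subgroup $N$. Then $Q^+=Q$.
\end{lemme}

\begin{proof}
Let $d=[Q^+:Q]$. By Lemma \ref{baire}, $\cL(Q^+)$ is a neighbourhood of $\lambda$.

Assume (a). For $n$ large, $Q^+$ permutes the pairs of endpoints of the lifts of $c_n$, and $Q$ permutes them transitively. So the stabilizer $A_n\subset Q^+$ of one pair contains $Q_{c_n}$ with index $d$. The inclusion of $Q^+$ in $\up B$ is given by homomorphisms $Q^+\to B$. For almost all $n$, the $n$-th one extends $\varphi_{n|Q}$ and is injective on finite subgroups, hence on $A_n$. So $r_{m_n}(Q_c)$ has index $d$ in a subgroup of $B$, and $d=1$.

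Assume (b). The group $N$ is normalized by an element $u\in B$ of infinite order, taken in a conjugate of a boundary subgroup, after conjugating $Q^+$ if necessary. A finite subgroup of $B$ normalized by $u$ lies in the maximal finite normal subgroup of $M_B(u)$. Hence $N\subset G$. As $Q$ normalizes $N$, we get $N=F$. So $\cO$ is a cover of degree $d$ of an orbifold whose group $\pi^+=Q^+/F$ has no element of order two.

Let $e,e'\in\cL(Q^+)$ be essential curves, realized as geodesics for a metric lifted from this orbifold. The group $\pi^+$ permutes the points where a lift of $e$ crosses a lift of $e'$. It does so freely, because a rotation of odd order about such a point would map a lift of $e$ to a line crossing it. Hence $d$ divides $i(e,e')$. By Lemma \ref{baire}, $\cL(Q^+)$ contains a homeomorphic copy of any finite set of essential curves. If $\Sigma$ contains a one-holed torus, we can take $i(e,e')=1$, and we are done.

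Otherwise, $\Sigma$ is a sphere with at least four holes, a projective plane with at least three, or a Klein bottle with at least two. We can then take for $e$ a curve that cuts off a pair of pants containing two holes, and $e'$ with $i(e,e')=2$. So $d\leq2$. If $d=2$, the deck involution has no fixed point and preserves $e$. It cannot preserve a pair of pants, whose Euler characteristic is odd. So it exchanges the two sides of $e$, and $\Sigma$ is a four-holed sphere. Repeat this argument with three curves of $\cL(Q^+)$ that realize the three partitions of the holes into pairs. The involution exchanges the two pairs of each partition, which no permutation of four points of order two can do.
\end{proof}

\subsection{Formal solutions}

Let $L$ be a group containing $G$. A homomorphism $\rho:L\to G$ is \emph{admissible} if it is a retraction or, in the case $Q_1=F$, if it is the identity on $B$ and a conjugation on $Q$.

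\begin{prop}\label{formal}
Let $L\supset G$ be finitely generated, and let $\psi_n:L\to B$ extend $\varphi_n$. For almost all $n$, there is an admissible $\rho:L\to G$ with $\ker\rho\subset\ker\psi_n$.
\end{prop}

\begin{proof}
Suppose that $(L,(\psi_n))$ is a counterexample. Then so is the quotient $L/\ker\psi$, which still contains $G$. By the descending chain condition, we may choose $L$ so that $\psi$ is injective for \emph{every} sequence $(\psi_n)$ that makes $L$ a counterexample.

Let $L_0$ be the factor of $L$ relative to $G$ that contains $G$. An automorphism of $L_0$ that is the identity on $G$ and a conjugation on each finite subgroup extends to $L$. Precomposing the $\psi_n$ with such extensions gives another counterexample. So we may assume that they do not decrease $|\psi_{n|L_0}|$. By Theorem \ref{rips}(2), the ratio $|\varphi_n|/|\psi_{n|L_0}|$ does not tend to $0$. Thus $L_0$ acts on a limit tree $Y$ in which $B$ is elliptic and the minimal subtree $Y_Q$ of $Q$ is dual to $\lambda$.

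The group $Q$ is elliptic in a Stallings splitting of $L_0$ relative to $B$, since its boundary subgroups are. Let $L_1$ be the factor that contains it, and apply Theorem \ref{rips}(1) to $L_1$. The tree $Y_Q$ is indecomposable, so it lies in a vertex tree \cite[Lemma 1.18]{Gui08}, whose stabilizer $Q^+$ contains $Q$. This vertex is of orbifold type, as $Y_Q$ is neither simplicial nor a line. The boundary subgroups of $Q$ fix points, so they are peripheral in $Q^+$. A $\pi_1$-injective boundary-preserving map between compact hyperbolic surfaces is homotopic to a finite covering. Passing to torsion-free subgroups of finite index, we see that $[Q^+:Q]$ is finite. The foliation of $Q^+$ lifts to a foliation of $\cO$ with the same dual tree as $\lambda$. So $\lambda\in\cL(Q^+)$, and $Q^+=Q$ by Lemma \ref{maximal}.

The graph of actions therefore gives a splitting of $L_1$ with vertex group $Q$. The incident edge groups fix points of $Y_Q$, so they are finite or lie in boundary subgroups. Use this splitting to refine the splittings of $L_0$ and $L$ over finite groups. The group $B$ remains elliptic. It is not conjugate into $Q$, since point stabilizers of $Y_Q$ are virtually cyclic. By Lemma \ref{star}, $L$ has a star splitting in which $Q$ fixes a central vertex $v$ and $B$ fixes a non-central vertex $w$.

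Suppose that $Q_1\neq F$. Each $Q_i$ has order greater than $|F|$ and fixes $t_i^{-1}w$. So $t_i^{-1}w$ is the other endpoint of the edge at $v$ with stabilizer $Q_i$. It follows that $L$ is the orbifold extension of $L_w\supset B$ defined by the same $Q$, $t_i$ and $\beta_i$ as $G$. Let $\rho$ be equal to $\psi_n$ on $L_w$, and to the identity on $Q$ and the $t_i$. This is a retraction onto $G$, and $\varphi_n\circ\rho=\psi_n$, a contradiction.

Suppose that $Q_1=F$. Then $L=L'\ast_FQ$ and $B\subset gL'g^{-1}$ for some $g\in L$. Let $\rho_0$ be equal to $\psi_n$ on $L'$ and to the identity on $Q$. Again $\varphi_n\circ\rho_0=\psi_n$. On $B$, the map $\rho_0$ is the conjugation by $\rho_0(g)\psi_n(g)^{-1}$. So a conjugate of $\rho_0$ is admissible, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{onefloor}}

If $B\preceq_2G$, a subsequence of a generic sequence shows that the floor is legal, by Lemma \ref{star} and Lemma \ref{logic}(5). It remains to prove that $B\preceq_2G$ under either of the hypotheses (a) and (b).

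We know that $B\preceq_1G$, so $\forall\exists$-sentences with parameters in $B$ pass from $G$ to $B$. Conversely, suppose that $B$ satisfies $\forall\mathbf x\exists\mathbf y\,\phi(\mathbf x,\mathbf y)$, with $\phi$ quantifier-free, and let $\mathbf x$ be a tuple in $G$. Write $\phi$ as a disjunction of systems of equations and inequations. For almost all $n$, the same system has a solution $\mathbf y_n$ at $\varphi_n(\mathbf x)$. Let $L$ be the quotient of $G\ast F(\mathbf y)$ by its equations. The solutions define extensions $\psi_n:L\to B$ of the $\varphi_n$; in particular $G$ embeds in $L$. Proposition \ref{formal} gives an admissible $\rho$ such that $\phi(\rho(\mathbf x),\rho(\mathbf y))$ holds in $G$. If $Q_1\neq F$, then $\rho(\mathbf x)=\mathbf x$ and we are done.

Now suppose that $Q_1=F$, so that $G=B\ast_FQ$. For $g\in Z_G(F)$, let $\theta_g$ be the endomorphism equal to the identity on $B$ and to $\ad(g)$ on $Q$. We have shown that
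\begin{equation}\label{upto}
\text{for every $\mathbf x$, there is $g\in Z_G(F)$ such that $G\models\exists\mathbf y\,\phi(\theta_g(\mathbf x),\mathbf y)$.}
\end{equation}
We remove $g$ by means of Merzlyakov's marker argument \cite{Mer66}.

Fix $\mathbf x$. The equations in $\phi(\theta_w(\mathbf x),\mathbf y)$ are words in $\mathbf y$, $w$ and generators of $B$ and $Q$. Evaluating them takes a number $m$ of multiplications that does not depend on $w$. Choose $q\in Z_Q(F)\setminus F$ and an element $b\in Z_B(F)$ of infinite order. Put $\zeta=bq\,b^2q\cdots b^Nq$, with $N$ large compared to $m$. Apply \eqref{upto} to $\theta_\zeta(\mathbf x)$. We get $g\in Z_G(F)$ and a solution $\mathbf y$ of $\phi(\theta_w(\mathbf x),\mathbf y)$, where
\[w=\theta_g(\zeta)g=b\,(gqg^{-1})\,b^2\,(gqg^{-1})\cdots b^Ngq.\]
Let $o$ and $v$ be the vertices of the Bass--Serre tree fixed by $B$ and $Q$, and let $\ell=d(o,gv)$. The segment $\Pi=[o,wv]$ is a concatenation of $2N-1$ translates of $[o,gv]$, and each of its edges has stabilizer $F$. Define the \emph{type} of an interior vertex of $\Pi$ as the $G$-orbit of the unordered pair of edges of $\Pi$ at this vertex. At the positions that are multiples of $2\ell$, the types are pairwise distinct, since the sets $Fb^{\pm j}$ are. At the other positions, they are $2\ell$-periodic.

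It follows that \emph{an element that maps a subsegment of $\Pi$ of length $6\ell$ into $\Pi$ belongs to $F$}. Indeed, the interior of this subsegment contains two vertices at consecutive multiples of $2\ell$. Their images are at distance $2\ell$ and have distinct types. So the images also sit at multiples of $2\ell$, and the two vertices are fixed.

Choose $6m+1$ disjoint subsegments of $\Pi\cap[o,wo]$ of length $12\ell$, called \emph{markers}. Translates of distinct markers share no segment of length $6\ell$. So, on a given geodesic, translates of at most two markers contain a given point. Each of our $m$ products $\gamma\cdot\gamma'$ defines a tripod with vertices $o$, $\gamma o$, $\gamma\gamma'o$, which has three sides. Hence some marker $J$ has the following property: no translate of $J$ that lies in a side of one of these tripods contains its center.

Let $\widehat G=G\ast_F(F\times\langle t\rangle)$. For $\gamma\in G$, let $h_1J,\dots,h_sJ$ be the translates of $J$ contained in $[o,\gamma o]$, in order, and put
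\[\widehat\gamma=(h_1t^{\pm1}h_1^{-1})\cdots(h_st^{\pm1}h_s^{-1})\,\gamma.\]
The signs record the orientations. This is well defined, because the stabilizer of $J$ is $F$. The map $\gamma\mapsto\widehat\gamma$ respects inverses and, by the choice of $J$, our $m$ products. It fixes $B$ and $Q$, and $\widehat w=tw$. Killing $t$ sends $\widehat\gamma$ back to $\gamma$, so inequations are preserved too. Thus $\widehat G\models\exists\mathbf y\,\phi(\theta_{tw}(\mathbf x),\mathbf y)$.

There is an automorphism of $\widehat G$ that fixes $G$ and maps $tw$ to $t$. There is another that fixes $B$ and $t$ and conjugates $Q$ by $t^{-1}$. Applying them in turn gives $\widehat G\models\exists\mathbf y\,\phi(\mathbf x,\mathbf y)$. Since $F$ is legal in $G$, we have $G\preceq_1\widehat G$, and the formula holds in $G$. \qed

\subsection{Proof of Theorem \ref{main}}\label{end}

Assume (1), and let $G^+$ be the extension in question. By Theorems \ref{andre} and \ref{onefloor}, we have $H\preceq_2G^+$ and $G\preceq_1G^+$. So $H\preceq_2G$ by Lemma \ref{logic}(2). The implication $(2)\Rightarrow(3)$ was proved in Section 3. If $G$ has no element of order two, neither do its legal large extensions, and (3) implies (1) by Theorem \ref{onefloor}.

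Finally, a floor is never virtually free. This is clear if $\cO$ is closed. Otherwise, a retraction onto $B$ is a non-degenerate preretraction of a centered splitting, and virtually free groups have none \cite[Lemma 3.7]{And19b}. So, if $G$ is virtually free, the tower in (3) has no floor and is legal. In this case, Proposition \ref{step} shows that $G$ itself is a multiple legal large extension of $H$. \qed

\section{A $\forall\exists$-elementary subgroup that is not elementary}

We prove Theorem \ref{example}. Let $H=\langle h_1,\dots,h_4\mid h_j^2=1\rangle$ and $B=H\ast\langle t\rangle$. Put
\[i_1=h_1,\quad i_2=h_2,\quad i_3=th_3t^{-1},\quad i_4=th_4t^{-1},\qquad a=i_1i_2,\quad b=i_3i_4,\quad u=ab.\]
Then $B=D\ast\langle t\rangle$, where $D=\langle i_1,\dots,i_4\rangle$ is the group of a disc with four conical points of order two and boundary $u$.

Let $Q=F(\gamma,\delta,\epsilon)$ be the group of a two-holed torus, with oriented boundary curves $u_1=\gamma\delta$ and $u_2=\gamma^{-1}\epsilon\delta^{-1}\epsilon^{-1}$. The curves $\gamma$ and $\delta$ cut it into two pairs of pants, and $\epsilon$ is an essential curve. The map $\gamma\mapsto a$, $\delta\mapsto b$, $\epsilon\mapsto i_1i_3$ identifies $Q$ with the only torsion-free subgroup of index two of $D$, and it sends $u_2$ to $i_1ui_1$. Conjugation by $i_1$ induces the hyperelliptic involution $\iota$ of $Q$, which is central in the mapping class group. Call a homomorphism $f$ defined on $Q$ \emph{symmetric} if $f\circ\iota$ is conjugate to $f$. This property is invariant under precomposition by mapping classes. Define the hyperbolic groups
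\begin{gather*}
G=\langle B,Q,s\mid u_1=u,\ u_2=sus^{-1}\rangle,\\
B'=\langle B,x,y\mid ab=xax^{-1}\,yby^{-1}\rangle,\qquad G'=G\ast_BB'.
\end{gather*}

\begin{lemme}\label{ex1}
One has $H\preceq_2G$.
\end{lemme}

\begin{proof}
The group $B'$ is an orbifold extension of $B$ by a pair of pants, attached along $a$, $b$ and $u$. The retraction that kills $x$ and $y$ is injective on the group of the pants. No two of $a$, $b$, $u$ have conjugate powers in $B$. Moreover $M_B(u)=\langle u\rangle$, and the elements of $M_B(a)\setminus\langle a\rangle$ and $M_B(b)\setminus\langle b\rangle$ invert $a$ and $b$ respectively. Twist along the three edges. Along a geodesic, the images of consecutive elements $z_e$ are independent or equal. So \eqref{baum} gives discriminating retractions $\rho_n:B'\to B$.

The group $B'$ is also an orbifold extension of $H$, by the four-holed sphere with boundary elements $a$, $b$, $xax^{-1}$, $yby^{-1}$, in which $u$ is an essential curve. Since $H\preceq_2B$, we can compose the $\rho_n$ with a generic sequence $B\to H$. By Lemma \ref{logic}(5) applied to $\langle u\rangle$, this floor is legal. So $H\preceq_2B'$.

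Next, $G'$ is an orbifold extension of $B'$ by $Q$. A direct computation shows that
\[\gamma\mapsto a,\qquad\delta\mapsto b,\qquad\epsilon\mapsto i_1x^{-1}yi_3,\qquad s\mapsto i_1x^{-1}\]
defines a retraction $r:G'\to B'$, which is injective on the groups of both pairs of pants. Refine the splitting along $\gamma$ and $\delta$, and twist by $\gamma$, $\delta$, $u_1$ and $u_2^2$. Note that $M_{B'}(u)=\langle u\rangle$. The images of consecutive elements $z_e$ are therefore independent, except possibly at a vertex conjugate to $B'$, where their product is a conjugate of $u^{\pm1}$ or $u^{\pm3}$. After merging such pairs, \eqref{baum} shows that $(r\circ\tau_j)$ is discriminating.

The quotient map $B'\to F(x,y)$ that kills $B$ sends $h=r(\tau_j(\epsilon))$ to $x^{-1}y$, which is not a proper power. So $M_{B'}(h)=K\rtimes\langle h\rangle$ with $K$ finite. The element $h$ is hyperbolic in the first splitting of $B'$, and $K$ fixes its axis. As the edge groups are torsion-free, $K$ is trivial. Thus this floor is legal, and $B'\preceq_2G'$.

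Finally, extend the $\rho_n$ to retractions $G'\to G$, by the identity on $Q$ and $s$. They eventually map a given element of $B'\setminus\langle u\rangle$ outside $\langle u\rangle$, since such an element does not commute with $u$. So they preserve normal forms, and $G\preceq_1G'$. As $H\preceq_2G'$, Lemma \ref{logic}(2) concludes the proof.
\end{proof}

We have $G=U\ast\langle t\rangle$, where $U=\langle D,Q,s\rangle$ is one-ended. The JSJ splitting of $U$ has two QH vertices, $D$ and $Q$, and one vertex $\langle u\rangle$ of valence three.

\begin{lemme}\label{ex2}
Let $f:U\to G$ be a homomorphism with $f(u)=u$. Then $f$ maps $D$ isomorphically onto a conjugate of $D$. Moreover, $f_{|Q}$ is symmetric or maps $Q$ isomorphically onto a conjugate of $Q$.
\end{lemme}

\begin{proof}
Let $\pi:G\to D$ be the retraction that kills $t$, embeds $Q$ as above and maps $s$ to $i_1$. Consider the cover of the orbifold of $D$ associated with $\pi f(Q)$. Each of $u_1$ and $u_2$ is mapped onto a boundary component of degree one, preserving the orientation, and $u_1+u_2$ is null-homologous. So the cover is compact and has no other boundary component. Its degree is therefore at most $2$. It is not $1$, because $D$ is not generated by three elements. By (O3), $\pi f$ maps $Q$ isomorphically onto a subgroup of index two. In the same way, $\pi f$ is an automorphism of $D$.

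In particular, $f$ is injective on $D$ and on $Q$, so no curve has finite image. Suppose that $f$ does not map $Q$ isomorphically onto a conjugate of $Q$. By Lemma \ref{pinch}, $f(Q)$ is conjugate into $B=D\ast\langle t\rangle$. It is then conjugate into $D$, because $Q$ is one-ended relative to its boundary and an element of $B$ conjugate to $u$ in $G$ is conjugate to $u$ in $B$. Applying $\pi$, we see that $f(Q)$ has index two in a conjugate of $D$. Thus $f_{|Q}$ is conjugate to the standard embedding precomposed by a mapping class, and it is symmetric. Since $\chi(D)>\chi(Q)$, the same argument applies to $D$ without any assumption, and shows that $f(D)$ is a conjugate of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $W_0\subset U\setminus\{1\}$ be given by Theorem \ref{mod}, for $P=1$ and $\Gamma=H$. Since $U$ is finitely presented and symmetry is an existential condition, the following statement about a group $X$ is a $\forall\exists\forall$-sentence.
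\begin{quote}
For every $f:U\to X$ such that $f_{|Q}$ is not symmetric, there is $f':U\to X$ such that $f'(u)=f(u)$, each $f'(i_j)$ is conjugate to $f(i_j)$, the map $f'_{|Q}$ is not symmetric, and $f'$ kills an element of $W_0$.
\end{quote}
It is true in $H$. Indeed, the one-ended group $U$ does not embed in $H$, so one can take $f'=f\circ\sigma$ for a suitable modular automorphism $\sigma$ fixing $u$.

It is false in $G$. Take for $f$ the inclusion. It is not symmetric on $Q$, since $Q$ is its own normalizer and $\iota$ is not inner. Any $f'$ as above is a preretraction. By Lemma \ref{ex2}, it maps $D$ and $Q$ isomorphically onto conjugates of themselves. So it is injective by Proposition \ref{inj}, and cannot kill an element of $W_0$. Together with Lemma \ref{ex1}, this proves the theorem.
\end{proof}

\begin{rque}\label{last}
Composing the discriminating retractions $G'\to B'\to B$ shows that $G$ is a floor over $B$, with non-empty boundary. By the proof of Lemma \ref{ex2}, every homomorphism $Q\to B$ that maps $u_1$ and $u_2$ to conjugates of $u$ is symmetric. This $\forall\exists$-statement fails in $G$. So the pair $B\subset G$ satisfies assertion (3) of Theorem \ref{main} but not assertion (2), and the hypothesis on involutions cannot be removed from Theorem \ref{onefloor}.
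\end{rque}

\end{document}
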